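# A short proof of nonembeddability for knotted Whitehead manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Wang and Zou proved that the contractible open 3-manifolds $W(K,m)$ do not embed as open subsets of any compact, locally connected, locally 1-connected metric 3-space. Their proof uses JSJ decompositions, hyperbolic geometry and Weidmann's rank theorem. We give a short proof that replaces all three by an elementary lemma about tripods in a tree. The same argument shows that a contractible 3-manifold exhausted by solid tori embeds openly in such a space if and only if it embeds in $S^3$.

## 1. Introduction

A space is *locally 1-connected* if every neighbourhood $U$ of a point contains a neighbourhood of that point whose loops all contract in $U$. Call a space *admissible* if it is compact, metric, locally connected and locally 1-connected. Curves, balls and solid tori in 3-manifolds are piecewise linear. An *exhaustion by solid tori* of $W$ is a sequence of solid tori $T_0,T_1,\dots$ with $T_i\subset\operatorname{Int}T_{i+1}$ and $W=\bigcup T_i$.

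Let $K$ be a nontrivial knot and $m$ an even integer. The manifold $W(K,m)$ of [GWZ] has an exhaustion by solid tori in which the core of $T_i$ is obtained as follows: take the Whitehead curve with $m$ half-twists in $T_{i+1}$, and tie $K$ into it inside a small ball. The identifications also involve framings, which we will not need.

The Whitehead curve has winding number zero. It lies in no ball in the solid torus, because the Whitehead link is not split. Inserting an even number of half-twists preserves both properties, since it amounts to applying a homeomorphism of the solid torus. So the following theorem applies to every $W(K,m)$.

**Theorem 1.** *Let $W$ have an exhaustion by solid tori $T_i$. Suppose that the core of each $T_i$ is obtained by tying a nontrivial local knot $K_i$ into a simple closed curve $J_i\subset\operatorname{Int}T_{i+1}$ that has winding number zero and lies in no ball in $T_{i+1}$. Then $W$ does not embed as an open subset of any admissible space. In particular, $W$ embeds in no compact 3-manifold.*

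This contains the nonembeddability theorem [GWZ, Theorem 1.1] in full. The ambient space may have any dimension, and the knots and patterns may vary with $i$.

### Previous results

Kister and McMillan [KM] showed that Bing's example, in which $K$ is a trefoil, does not embed in $S^3$. Haken [Ha] used his finiteness theorem to show that it embeds in no compact 3-manifold. Messer and Wright [MW] and E. M. Brown [EB] studied in general which unions of solid tori embed in compact 3-manifolds.

Haken's theorem is not available in admissible spaces. Sternfeld [St] gave an example that embeds openly in no admissible space. Gu [Gu] corrected Sternfeld's argument and treated Bing's example, using computer-assisted representations onto the alternating group $A_5$.

The only earlier proof I know for all $W(K,m)$ is that of Gu, Wang and Zou [GWZ]. If $W(K,m)$ is open in a connected admissible space $X$, then $\pi_1(X\setminus\operatorname{Int}T_0)$ is finitely generated. They map this group onto the groups of a sequence of iterated satellite knots. They then find many hyperbolic pieces in the JSJ decompositions of the knot exteriors, and apply a theorem of Weidmann [We] to show that the ranks tend to infinity.

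### What is new

The proof below rests on two observations.

1. The group $\pi_1(X\setminus\operatorname{Int}T_0)$ is finitely *presented*. Counting relators is much easier than counting generators: Lemma 3, proved here from scratch, takes the place of Weidmann's theorem.
2. The group of the layer $T_{i+1}\setminus\operatorname{Int}T_i$ has a retraction onto the group of $K_i$ that is injective on the inner torus and trivial on the outer torus. This one homomorphism takes the place of hyperbolic geometry and JSJ theory. No satellite knots or framings need to be identified.

The method also gives a characterization that I have not found in the literature. It is proved in §5 and is not needed for Theorem 1.

**Theorem 2.** *A contractible open 3-manifold with an exhaustion by solid tori embeds as an open subset of an admissible space if and only if it embeds in $S^3$.*

The idea of studying $\pi_1(X\setminus\operatorname{Int}T_0)$ by collapsing everything outside a solid torus comes from [St] and [Gu]. Lemma 3 is a pared-down form of the triangle-counting arguments of Dunwoody [Du] and Delzant [De], which descend from Kneser and Haken. Proposition 4 is a very special case of accessibility (compare [BF], [De]), and I claim no novelty for the existence of its bound. None of these accessibility theorems is used. The other results of [GWZ] (rank estimates, classification and higher-dimensional examples) are separate statements and are not treated here.

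## 2. Standard facts

We use van Kampen's theorem, the Bass–Serre tree of an amalgam, and the fact that subgroups of free groups are free [Se]. We also use three classical facts.

**(F1)** The boundary torus of the exterior of a nontrivial knot is $\pi_1$-injective.

**(F2)** If a simple closed curve $J$ in the interior of a solid torus $T$ lies in no ball in $T$, then $\partial T$ is $\pi_1$-injective in $T\setminus J$.

**(F3)** A connected admissible space is path connected and has finitely presented fundamental group.

The first two follow from the loop theorem [Ro, Chapter 4]. For (F2), a compressing disc would be a meridian disc missing $J$, and cutting along it would put $J$ in a ball. For (F3) see [CC] or [DV]; the appendix recalls its short proof.

## 3. Tripods

Every finitely presented group has a finite presentation whose relators have length at most three: cut longer relators into triangles by adding generators. In this section $G$ is a group with such a presentation, and $t$ is the number of relators.

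Any three vertices $x,y,z$ of a tree have a *median*. It is the unique vertex common to the segments $[x,y]$, $[y,z]$ and $[z,x]$, that is, the centre of the possibly degenerate tripod they span.

**Lemma 3.** *Let $G$ act on a tree. There is a set $U$ of vertices, consisting of at most $t+1$ orbits, such that every torsion-free subgroup of $G$ acting freely on $U$ is a free group.*

*Proof.* Fix a vertex $o$. Write each relator as $abc$, padding with $1$ if it is shorter. Let $U$ consist of the orbit of $o$ and, for each relator $abc$, the orbit of the median of $o$, $ao$, $abo$.

Form an abstract graph $\Lambda$ with vertex set $U$, joining distinct $u,v$ by an edge when $[u,v]\cap U=\{u,v\}$. The group $G$ acts on $\Lambda$. For any $u,v\in U$, the successive points of $U$ along $[u,v]$ form an edge path $\langle u,v\rangle$ in $\Lambda$.

To a word $w$ in the generators and their inverses, with successive prefixes $1=g_0,g_1,\dots,g_k$, assign the path
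$$p(w)=\langle g_0o,g_1o\rangle\langle g_1o,g_2o\rangle\cdots\langle g_{k-1}o,g_ko\rangle .$$
Clearly $p(ss^{-1})$ is null-homotopic for each letter $s$. For a relator $abc$, put $x=o$, $y=ao$, $z=abo$. Their median $u$ lies in $U$, so
$$p(abc)=\langle x,u\rangle\langle u,y\rangle\,\langle y,u\rangle\langle u,z\rangle\,\langle z,u\rangle\langle u,x\rangle ,$$
which is also null-homotopic in $\Lambda$. Hence each $g\in G$ determines a homotopy class $p(g)$ of paths in $\Lambda$ from $o$ to $go$, and
$$p(gh)=p(g)\cdot g\,p(h).\tag{1}$$

Let $H\le G$ be torsion-free and act freely on $U$. No element of $H$ flips an edge of $\Lambda$, since it would have order two. So $\Lambda\to\Lambda/H$ is a covering of graphs. By (1), projecting $p(h)$ defines a homomorphism $H\to\pi_1(\Lambda/H)$. It is injective, because for $h\ne1$ the lift $p(h)$ is not closed. Thus $H$ embeds in a free group and is free. ∎

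**Proposition 4.** *Suppose that $G$ is an amalgam*
$$G=A_0*_{P_1}A_1*_{P_2}\cdots *_{P_n}A_n,\qquad P_i\cong\mathbb Z^2 .$$
*Suppose also that, for $0<i<n$, no nontrivial element of $P_i$ is conjugate in $A_i$ to an element of $P_{i+1}$. Then $n\le 2t+2$.*

*Proof.* Consider the Bass–Serre tree. Its vertices of *type $i$* are the cosets $gA_i$. Its edges of *type $i$* are the cosets $gP_i$, and $gP_i$ joins $gA_{i-1}$ to $gA_i$. The conjugacy hypothesis says that no nontrivial element of $G$ fixes two adjacent edges of different types.

Let $1\neq h\in P_i$. The fixed set of $h$ is a subtree containing an edge of type $i$, so all its edges have type $i$. Hence $h$ fixes only vertices of types $i-1$ and $i$.

Take $U$ as in Lemma 3. The group $P_i$ is torsion-free and not free, so it does not act freely on $U$. Therefore $U$ contains a vertex of type $i-1$ or $i$, for each $i=1,\dots,n$. At most $t+1$ types occur in $U$, and each accounts for at most two values of $i$. ∎

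## 4. Proof of Theorem 1

Given an exhaustion by solid tori, put
$$L_i=T_{i+1}\setminus\operatorname{Int}T_i,\qquad P_i=\pi_1(\partial T_i)\cong\mathbb Z^2 .$$
Call the layer $L_i$ *good* if both of the following hold.

* **(a)** The map $P_{i+1}\to\pi_1(L_i)$ is injective.
* **(b)** There is a homomorphism $\varphi_i$ from $\pi_1(L_i)$ to some group that induces an injective map on $P_i$ and the trivial map on $P_{i+1}$.

These conditions do not depend on the choice of base paths.

**Lemma 5.** *Under the hypotheses of Theorem 1, every layer is good.*

*Proof.* Let $B$ be the ball in which $K_i$ is tied, chosen to meet $T_i$ in a regular neighbourhood of the knotted arc. Then $\partial B\cap L_i$ is an annulus whose core is a meridian $\mu$ of $T_i$. This annulus cuts $L_i$ into the exterior $E$ of $K_i$ in $S^3$ (the part inside $B$) and the exterior $M$ of $J_i$ in $T_{i+1}$. The meridian has infinite order in the homology of both pieces, so
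$$\pi_1(L_i)=\pi_1(M)*_{\langle\mu\rangle}\pi_1(E),$$
and both factors inject. By (F2), $P_{i+1}$ injects into $\pi_1(M)$. This proves (a).

View $T_{i+1}$ as a standard solid torus in $S^3$. Let $\ell:\pi_1(M)\to\mathbb Z$ be the linking number with $J_i$, oriented so that $\ell(\mu)=1$. Define $\varphi_i:\pi_1(L_i)\to\pi_1(E)$ by
$$\varphi_i(g)=\mu^{\ell(g)}\quad\text{on }\pi_1(M),\qquad \varphi_i=\mathrm{id}\quad\text{on }\pi_1(E).$$

The standard longitude of $T_{i+1}$ bounds a disc outside $T_{i+1}$, so $\ell$ vanishes on it. On the meridian of $T_{i+1}$, the value of $\ell$ is the winding number of $J_i$, which is zero. So $\varphi_i$ kills $P_{i+1}$.

The group $P_i$ has a basis $\mu,\ \lambda_M\lambda_E$, where $\lambda_M\in\pi_1(M)$ and $\lambda_E\in\pi_1(E)$ are longitudes of $J_i$ and $K_i$. Its image under $\varphi_i$ is $\mu,\ \mu^{\ell(\lambda_M)}\lambda_E$. This is a basis of $\pi_1(\partial E)$, which injects into $\pi_1(E)$ by (F1). This proves (b). ∎

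**Proposition 6.** *If $W$ has an exhaustion by solid tori in which every layer is good, then $W$ is not an open subset of any admissible space.*

*Proof.* Suppose that $W$ is open in an admissible space $X$. Passing to the component containing $W$, we may assume that $X$ is connected. Put $Y_n=X\setminus\operatorname{Int}T_n$.

The space $Y_n$ is compact. Near $\partial T_n$ it is a 3-manifold with boundary, and the rest of it is open in $X$. So $Y_n$ is admissible. It is also connected: a closed and open subset of $Y_n$ missing the connected set $\partial T_n$ is closed and open in $X$, hence empty. By (F3), the group $G=\pi_1(Y_0)$ is finitely presented.

The tori $\partial T_i$ are bicollared in $X$, so van Kampen's theorem applies along them. Apply it to $Y_n=L_n\cup Y_{n+1}$. Since $\varphi_n$ kills $P_{n+1}$, it extends to a homomorphism on $\pi_1(Y_n)$ that is trivial on $\pi_1(Y_{n+1})$. The extension is injective on $P_n$, so $P_n\to\pi_1(Y_n)$ is injective.

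By (a) and (b), both boundary tori of each layer are $\pi_1$-injective in that layer. Thus, for every $n$, the decomposition $Y_0=L_0\cup\dots\cup L_{n-1}\cup Y_n$ gives an amalgam
$$G=\pi_1(L_0)*_{P_1}\pi_1(L_1)*_{P_2}\cdots*_{P_{n-1}}\pi_1(L_{n-1})*_{P_n}\pi_1(Y_n).$$
If an element of $P_i$ is conjugate in $\pi_1(L_i)$ into $P_{i+1}$, then $\varphi_i$ kills it, so it is trivial. Proposition 4 now bounds $n$ in terms of a fixed presentation of $G$. Since $n$ is arbitrary, this is a contradiction. ∎

Lemma 5 and Proposition 6 prove the first assertion of Theorem 1. The second follows because compact 3-manifolds are admissible, and an embedding of $W$ in a 3-manifold has open image by invariance of domain. ∎

## 5. Proof of Theorem 2

An embedding in $S^3$ is an open embedding in an admissible space. Conversely, let $W=\bigcup T_i$ be contractible and open in an admissible space.

If every $T_i$ lies in a ball in $W$, then $W$ is an increasing union of open 3-cells. Such a union is homeomorphic to $\mathbb R^3$ [MB], and we are done. So, discarding finitely many terms, assume that no $T_i$ lies in a ball. By (F2), the region $T_j\setminus\operatorname{Int}T_i$ then satisfies (a) for all $i<j$. Since $W$ is simply connected, we may also pass to a subsequence in which each $T_i$ has winding number zero in $T_{i+1}$.

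Put $W_i=W\setminus\operatorname{Int}T_i$. The Mayer–Vietoris sequence gives $H_1(\partial T_i)\cong H_1(T_i)\oplus H_1(W_i)$. So $H_1(W_i)\cong\mathbb Z$ is generated by the meridian of $T_i$, and the kernel of $H_1(\partial T_i)\to H_1(W_i)$ is generated by a longitude $\lambda_i$. The map $H_1(W_{i+1})\to H_1(W_i)$ is multiplication by the winding number, so it is zero.

Glue a solid torus $V_i$ to $T_i$ so that $\lambda_i$ bounds a meridian disc of $V_i$. The result $\Sigma_i$ is a 3-sphere. The map $H_1(\partial T_i)\to H_1(V_i)$ factors through $H_1(W_i)$, and $V_i\simeq S^1$. Hence the inclusion $\partial T_i\to V_i$ extends over $W_i$. This gives a map
$$q_i:W\to\Sigma_i,\qquad q_i|_{T_i}=\mathrm{id},\qquad q_i(W_i)\subset V_i .$$
Loops in $W_{i+1}$ are null-homologous in $W_i$, so $q_i$ sends them to loops that contract in $V_i$.

Suppose that $T_i$ is knotted in $\Sigma_{i+1}$, and let $j\ge i+2$. Then $q_{i+1}$ restricts to a map
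$$T_j\setminus\operatorname{Int}T_i\longrightarrow\Sigma_{i+1}\setminus\operatorname{Int}T_i .$$
The induced homomorphism is injective on $P_i$ by (F1), and it is trivial on $P_j$ by the previous paragraph. So $T_j\setminus\operatorname{Int}T_i$ is a good layer. If there were infinitely many such $i$, a subsequence of them with gaps at least two would give an exhaustion contradicting Proposition 6.

Hence, for all $i$ from some $i_0$ on, $\Sigma_{i+1}\setminus\operatorname{Int}T_i$ is a solid torus. The map $q_{i+1}$ sends $W_i$ into this solid torus and fixes its boundary. So $\lambda_i$ is null-homologous there and is therefore its meridian. It follows that the identity of $T_i$ extends to a homeomorphism $h_i:\Sigma_{i+1}\to\Sigma_i$.

The embeddings
$$(h_{i_0}\circ h_{i_0+1}\circ\cdots\circ h_{i-1})|_{T_i}:T_i\to\Sigma_{i_0}\qquad(i>i_0)$$
extend one another. Together they define a continuous injection $W\to\Sigma_{i_0}\cong S^3$, which is an open embedding by invariance of domain. ∎

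## Appendix: the standard proof of (F3)

Let $Y$ be connected and admissible. Like every locally connected metric continuum, it is path connected and locally path connected. Being locally 1-connected, it therefore has a universal cover $\widetilde Y$, with deck group $G=\pi_1(Y)$.

By the Lebesgue number lemma, we can cover $Y$ by finitely many path-connected open sets so small that the union of any two that meet is evenly covered. Let $N$ be the nerve of the cover of $\widetilde Y$ by the sheets over these sets. Distinct sheets over the same set are disjoint, and each sheet meets at most one sheet over any other set. So $G$ acts freely on $N$ with finitely many orbits of simplices. The complex $N$ is connected because $\widetilde Y$ is.

Lift a partition of unity whose functions are positive exactly on the chosen open sets. This gives a map $\widetilde Y\to N$ carrying each sheet into the open star of its vertex. Given an edge loop in $N$, choose a loop in $\widetilde Y$ that runs through the corresponding sheets in turn. Its image runs through the corresponding open stars, so it is homotopic to the edge loop. Since $\widetilde Y$ is simply connected, so is $N$. Hence $G$ is the fundamental group of the finite complex $N/G$. ∎
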